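\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,times}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bF{\mathbb{F}}
\def\Fq{\mathbb{F}_q}
\def\bP{\mathbb{P}}
\def\GL{\mathrm{GL}}
\def\PG{\mathrm{PG}}
\def\PGL{\mathrm{PGL}}
\def\Aut{\operatorname{Aut}}
\def\Sym{\operatorname{Sym}}
\def\cC{\mathcal{C}}
\def\la{\langle}
\def\ra{\rangle}

\title{Planes in the space of the Veronese surface\\ over an arbitrary finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every prime power $q$, we determine the orbits of planes in $\PG(5,q)$ under the group $K\cong\PGL(3,q)$ of the Veronese surface, or equivalently the projective equivalence classes of nets of conics in $\PG(2,q)$. Their number is $3q+22$ if $q$ is even, $3q+23$ if $q\equiv1\pmod 4$, and $3q+21$ if $q\equiv3\pmod4$. We give exactly one explicit representative of each orbit. For the nets containing no double line of $\PG(2,q)$, which include all those not previously classified, we also find the stabilisers and the point- and hyperplane-orbit distributions. Together with the known results on pencils and webs, this completes the classification of linear systems of conics over finite fields begun by Dickson in 1908.
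\end{abstract}

\section{Introduction}

A basic question about a space of tensors is to describe its orbits under changes of basis in the factors. For partially symmetric tensors in $S^2\bF^3\otimes\bF^r$, contraction along the last factor turns this into a question about linear spaces of symmetric $3\times3$ matrices up to congruence. When $\bF=\Fq$, these are the subspaces of $\PG(5,q)$, acted on by a group $K\cong\PGL(3,q)$ which preserves the Veronese surface. Passing to annihilators identifies them with the {\em linear systems of conics} in $\PG(2,q)$. In particular, a solid gives a {\em pencil}, a plane gives a {\em net}, and a line gives a {\em web}.

The study of these systems over finite fields goes back to Dickson~\cite{dickson}, who found the $15$ orbits of pencils for $q$ odd. Alnajjarine, Lavrauw and Popiel~\cite[Theorem~1.1]{solids} proved that there are also $15$ orbits of pencils for $q$ even. Lavrauw and Popiel~\cite{lines} showed that there are $15$ orbits of webs for every $q$, and it is elementary that there are four orbits of points and four of hyperplanes (see \cite{webs}).

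Nets have been classified only in part. Early lists of Wilson~\cite{wilson} and Campbell~\cite{campbell} are incomplete, as is explained in \cite{rankone,planes}. For $q$ odd, Lavrauw, Popiel and Sheekey~\cite{rankone,invariants} determined the $15$ orbits of nets containing a double line, and dually the $15$ orbits with a base point. For $q$ even, Alnajjarine and Lavrauw determined the $15$ orbits with a base point~\cite{planes} and the $18$ orbits containing a double line~\cite{double}. They also treated the nets without singular conics~\cite{codes}. These results account for a bounded number of orbits, and for a proportion of all nets which tends to zero as $q$ grows. We remove all restrictions on the net and on $q$, and so extend the theorem of \cite{solids} to linear systems of every dimension over every finite field.

\begin{theorem}\label{main}
Let $q$ be a prime power, and let $\varepsilon=0$, $1$ or $-1$ according as $q$ is even, $q\equiv1\pmod4$ or $q\equiv3\pmod4$. The numbers of $\PGL(3,q)$-orbits of linear systems of conics in $\PG(2,q)$ of dimensions $0,1,2,3,4$ are, respectively,
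\[
4,\qquad 15,\qquad 3q+22+\varepsilon,\qquad 15,\qquad 4 .
\]
In particular, $K$ has exactly $3q+22+\varepsilon$ orbits on the planes of $\PG(5,q)$. Each orbit of nets is represented exactly once in Tables~\ref{mainTable} and~\ref{doubleTable} taken together.
\end{theorem}

The four outer numbers are the results quoted above; what we prove is the assertion about nets. We also obtain the data in Table~\ref{invTable}, from which the orbit sizes and the point- and hyperplane-orbit distributions of the nets in Table~\ref{mainTable} can be read off.

Call a net {\em elliptic} if, over the algebraic closure of $\Fq$, it has no base point and contains no double line. All but at most $26$ orbits consist of elliptic nets. We show in Theorem~\ref{triples} that a complete invariant of an elliptic net is an elliptic curve $E$ over $\Fq$, together with a rational point of order $2$ and a class in $E(\Fq)/3E(\Fq)$. For pencils, the two orbit distributions nearly determine the orbit \cite[Corollary~1.2]{solids}. For nets they are far from doing so.

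\begin{corollary}\label{cor}
Two elliptic nets in $\PG(2,q)$ have the same point- and hyperplane-orbit distributions if and only if their elliptic curves have the same number of rational points. There are at least $3q-5$ orbits of elliptic nets, but at most $2\sqrt q+1$ different pairs of distributions occur among them.
\end{corollary}

The link between nets of conics and cubic curves with a point of order $2$ is classical over $\mathbb C$, where it goes back to Hesse and Cayley; see \cite[Section~3.2]{dolgachev}. Real and complex nets were classified by Wall~\cite{wall}; see also \cite{AEI}. Versions of the link over other fields were given by Bhargava and Ho~\cite{BH} in characteristic different from $2$ and $3$, and by Ishitsuka and Ito~\cite{II1,II2} in terms of symmetric determinantal representations. We use the Cayleyan curve of the net, and prove the version that we need in all characteristics at once. The use of $E(\Fq)/3E(\Fq)$ to count plane cubics over $\Fq$ follows Schoof~\cite{schoof}.

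Section~\ref{pre} contains notation and three preliminary lemmas. Elliptic nets are classified in Section~\ref{elliptic}, nets with a base point and no double line in Section~\ref{base}, and nets with a double line in Section~\ref{dbl}, where the proofs of the results above are completed. Section~\ref{comparison} relates our list to the earlier ones. The argument does not rely on those lists or on computer calculations, and it applies to $q=2$ without change.

\begin{table}[!ht]
\centering\small
\begin{tabular}{lll}
\toprule
Orbit & Generating conics & Conditions\\
\midrule
$\Lambda_{a,c}$ & $YZ,\ XZ-cY^2,\ Z^2+c(X^2-eXY-aY^2)$ & $(a,c)\in I$\\
$\Theta_s$ & $W_i^2+\alpha^{q^i}W_{i+1}W_{i+2}\quad(i=0,1,2)$ & $s\in J\setminus J'$; fix $\alpha\in\bF_{q^3}$ of norm $s$\\
$\Theta_s$ & $X^2+\lambda YZ,\ Y^2+\lambda\omega XZ,\ Z^2+\lambda\omega^{-1}XY$ & $s\in J'$; fix $\lambda\in\Fq$ with $\lambda^3=s$\\
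\midrule
$\Pi_1$ & $XY,\ XZ+Y^2,\ YZ+X^2$ &\\
$\Pi_2$ & $UV,\ UZ+V^2,\ VZ+U^2$ &\\
$\Pi_3$ & $XY,\ XZ+\omega Y^2,\ YZ+X^2$ & $q\equiv1\pmod3$\\
$\Pi_3$ & $UV,\ UZ+\omega V^2,\ VZ+\omega^qU^2$ & $q\equiv2\pmod3$\\
$\Pi_4$ & $XZ,\ YZ,\ XY+Z^2$ &\\
$\Pi_5$ & $UZ,\ VZ,\ UV+Z^2$ &\\
$\Pi_6$ & $XZ,\ YZ,\ XY$ &\\
$\Pi_7$ & $UZ,\ VZ,\ UV$ &\\
$\Pi_8$ & $W_0W_1,\ W_1W_2,\ W_2W_0$ &\\
\midrule
$\Pi_9$ & $U^2,\ V^2,\ Z(U+V)$ & $q$ odd\\
$\Pi_{10}$ & $U^2,\ V^2,\ UV+Z^2$ & $q$ odd\\
$\Pi_{11}$ & $W_0^2,\ W_1^2,\ W_2^2$ & $q$ odd\\
\bottomrule
\end{tabular}
\caption{The orbits of nets containing no rational double line. See Section~\ref{pre} for the notation. The orbit $\Pi_3$ does not occur in characteristic $3$.}
\label{mainTable}
\end{table}

\begin{table}[!ht]
\centering\small
\begin{tabular}[t]{llll}
\toprule
Orbit & $b$ & $n$ & Stabiliser\\
\midrule
$\Lambda_{a,c}$ & $0$ & $|E(\Fq)|$ & $E(\Fq)[3]:C_w$\\
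$\Theta_s$, $s\notin J'$ & $0$ & $|E(\Fq)|$ & $C_3$\\
$\Theta_s$, $s\in J'$ & $0$ & $|E(\Fq)|$ & $C_3^2$\\
$\Pi_1$ & $1$ & $q$ & $C_{\gcd(3,q-1)}:C_2$\\
$\Pi_2$ & $1$ & $q+2$ & $C_{\gcd(3,q+1)}:C_2$\\
$\Pi_3$, $q\equiv1\ (3)$ & $1$ & $q$ & $C_3$\\
$\Pi_3$, $q\equiv2\ (3)$ & $1$ & $q+2$ & $C_3$\\
$\Pi_4$ & $2$ & $2q$ & $D_{2(q-1)}$\\
\bottomrule
\end{tabular}\quad
\begin{tabular}[t]{llll}
\toprule
Orbit & $b$ & $n$ & Stabiliser\\
\midrule
$\Pi_5$ & $0$ & $2q+2$ & $D_{2(q+1)}$\\
$\Pi_6$ & $3$ & $3q$ & $C_{q-1}^2:\Sym_3$\\
$\Pi_7$ & $1$ & $q+2$ & $C_{q^2-1}:C_2$\\
$\Pi_8$ & $0$ & $0$ & $C_{q^2+q+1}:C_3$\\
$\Pi_9$ & $1$ & $2q+1$ & $\mathrm{AGL}(1,q)\times C_2$\\
$\Pi_{10}$ & $0$ & $2q+2$ & $D_{2(q+1)}$\\
$\Pi_{11}$ & $0$ & $0$ & $C_{q^2+q+1}:C_3$\\
&&&\\
\bottomrule
\end{tabular}
\caption{Invariants of the orbits in Table~\ref{mainTable}. Here $b$ counts rational base points and $n$ counts rational singular conics; Lemma~\ref{dists} expresses both orbit distributions in terms of them. The curve $E$ is \eqref{weier} for $\Lambda_{a,c}$ and \eqref{hesse} for $\Theta_s$, and $w\in\{2,4\}$ is as in Lemma~\ref{curves}.}
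\label{invTable}
\end{table}

\begin{table}[!ht]
\centering\small
\begin{tabular}{lll}
\toprule
All $q$ (10 orbits) & $q$ even (8 more) & $q$ odd (5 more)\\
\midrule
$X^2,\ Y^2,\ XY$ & $X^2,\ Y^2,\ XZ+Z^2$ & $X^2,\ Y^2,\ Z(X+Y)$\\
$X^2,\ Y^2,\ XZ$ & $Z^2,\ YZ,\ X^2+XZ$ & $U^2,\ V^2,\ Z^2$\\
$X^2,\ Y^2,\ XY+Z^2$ & $Z^2,\ XY,\ Y^2+YZ$ & $Z^2,\ XZ+Y^2,\ YZ+X^2$\\
$X^2,\ Y^2,\ Z^2$ & $Z^2,\ X(X+Y),\ Y^2+XZ$ & $Z^2,\ UZ+V^2,\ VZ+U^2$\\
$Z^2,\ YZ,\ XZ$ & $Z^2,\ X(X+Y),\ Y^2+YZ$ &\\
$Z^2,\ YZ,\ XY$ & $Z^2,\ X^2+XZ,\ Y^2+YZ$ & and, for $q\equiv0,1,2\pmod3$ respectively:\\
$Z^2,\ YZ,\ X(X+Y)$ & $Z^2,\ U^2+UZ,\ V^2+VZ$ & $Z^2,\ XY,\ Y^2+XZ+YZ$\\
$Z^2,\ YZ,\ UV$ & $Z^2,\ X^2+YZ,\ Y^2+c_0XZ+c_1YZ$ & $Z^2,\ XZ+\omega Y^2,\ YZ+X^2$\\
$Z^2,\ YZ,\ Y^2+XZ$ & & $Z^2,\ UZ+\omega V^2,\ VZ+\omega^qU^2$\\
$Z^2,\ XY,\ Y^2+XZ$ & &\\
\bottomrule
\end{tabular}
\caption{Generating conics for the orbits of nets containing a rational double line, first classified in \cite{rankone,double}. The polynomial $t^3+c_1t+c_0$ is a fixed irreducible cubic over $\Fq$.}
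\label{doubleTable}
\end{table}

\section{Preliminaries}\label{pre}

Let $p$ be the characteristic of $\Fq$, let $k$ be its algebraic closure, and let $\sigma$ be the Frobenius map $t\mapsto t^q$, acting on coordinates and coefficients. An object is {\em rational} if it is fixed by $\sigma$. Write $L=\la X,Y,Z\ra$ and $Q$ for the $k$-spaces of linear and quadratic forms in three variables, so that $\bP(L)$ is the dual plane. A {\em net} is a $3$-dimensional subspace $N$ of $Q$, and the nets of conics in $\PG(2,q)$ are identified with the rational nets. A {\em base point} of $N$ is a common zero of its members, and a {\em double line} is a non-zero square. Both are taken over $k$ unless they are said to be rational. In any basis of $L$, the conic $\sum_{i\leqslant j}a_{ij}x_ix_j$ is singular exactly when its discriminant
\begin{equation}\label{disc}
4a_{00}a_{11}a_{22}+a_{01}a_{02}a_{12}-a_{00}a_{12}^2-a_{11}a_{02}^2-a_{22}a_{01}^2
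\end{equation}
vanishes.

Fix $\vartheta\in\bF_{q^2}\setminus\Fq$ and $\eta\in\bF_{q^3}\setminus\Fq$, and put
\[
U=X+\vartheta Y,\qquad V=X+\vartheta^qY,\qquad W_i=X+\eta^{q^i}Y+\eta^{2q^i}Z\quad(i\bmod 3).
\]
Then $\sigma$ permutes each of the bases $(U,V,Z)$ and $(W_0,W_1,W_2)$ of $L$. It also permutes the generators of each net in our tables, so these nets are rational. We fix a non-cube $\omega$ of $\Fq$ if $q\equiv1\pmod3$, and of $\bF_{q^2}$ if $q\equiv2\pmod3$. We put $J=\Fq\setminus\{0,-1,8\}$. If $q\equiv1\pmod3$ then $J'$ is the set of cubes in $J$, and otherwise $J'$ is empty. The symbols $C_m$ and $D_m$ denote cyclic and dihedral groups of order $m$.

We regard $\PG(5,q)$ as the set of rational points of $\bP(Q^*)$, and $K$ is the group induced on it by $\PGL(3,q)$. A rational net $N$ corresponds to the plane $\delta(N)$ which annihilates it. The {\em rank} of a point $M$ is that of the symmetric bilinear form $(\ell,m)\mapsto M(\ell m)$ on $L$. The points of rank $1$ are the evaluations at points of $\PG(2,q)$, and make up the Veronese surface. The points of rank $2$ fall into two $K$-orbits. For $q$ even, these are the {\em nucleus plane}, on which $M(\ell^2)=0$ for all $\ell$, and the rest. For $q$ odd, they are the {\em exterior} and {\em interior} points, for which the conic $M(\ell^2)=0$ in the dual plane is a pair of real, respectively imaginary, lines.

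As in \cite{solids,rankone}, the {\em point-orbit distribution} of $\delta(N)$ lists its numbers of points of rank $1$, of the two kinds of rank $2$ (in the order above), and of rank $3$. The {\em hyperplane-orbit distribution} $[a_1,a_{2r},a_{2i},a_3]$ lists the numbers of rational conics in $N$ which are double lines, real line pairs, imaginary line pairs and nonsingular. The first count in the next proof is the analogue for nets of one used for pencils in \cite[Section~2]{solids}.

\begin{lemma}\label{dists}
Let $N$ be a rational net with no rational double line, $b$ rational base points and $n$ rational singular conics. Put $\theta=q^2+q+1$. The hyperplane-orbit distribution of $\delta(N)$ is $[0,\frac{n+bq}2,\frac{n-bq}2,\theta-n]$. Its point-orbit distribution is $[b,0,n-b,\theta-n]$ for $q$ even, and $[b,\frac{n-b}2,\frac{n-b}2,\theta-n]$ for $q$ odd.
\end{lemma}

\begin{proof}
All objects counted here are rational. A base point lies on $\theta$ conics of $N$, and any other point lies on $q+1$. Counting incidences gives $(q+1)\theta+bq^2=(q+1)\theta+q(a_{2r}-a_{2i})$. Since $a_{2r}+a_{2i}=n$, the first claim follows.

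Let $r_i$ be the number of points of rank $i$ in $\delta(N)$, so that $r_1=b$. The elements of $\delta(N)$ having a given $\ell$ in their radical form the annihilator of $N+\ell L$, which has the same dimension as $N\cap\ell L$. Summing over the lines $\ell$ gives $(q+1)r_1+r_2=2a_{2r}$, so $r_2=n-b$. If $q$ is even, the squares form a rational $3$-dimensional subspace complementary to $N$, so $\delta(N)$ misses the nucleus plane. If $q$ is odd, then for each $\ell$ exactly $q+1$ points $M\in\delta(N)$ satisfy $M(\ell^2)=0$, because $\ell^2\notin N$. For given $M$, this equation has $2q+1$ solutions if $M$ is exterior, one if $M$ is interior, and $q+1$ otherwise. Hence $\delta(N)$ has equally many exterior and interior points.
\end{proof}

We pass from $k$ to $\Fq$ by a standard consequence of Lang's theorem \cite[Theorem~21.11]{MT}.

\begin{lemma}\label{lang}
Let $N$ be a rational net, let $G$ be its stabiliser in $\PGL(3,k)$, and let $G^\circ$ be the identity component of $G$. The $\PGL(3,q)$-orbits of rational nets in the $\PGL(3,k)$-orbit of $N$ are in bijection with the $\sigma$-conjugacy classes of $G/G^\circ$.
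\end{lemma}

In our applications $G/G^\circ$ is trivial, $C_2$ or $\Sym_3$. These groups have only inner automorphisms, so the number of orbits is then $1$, $2$ or $3$, respectively.

For elliptic curves we refer to \cite{silverman}; their isomorphisms and automorphisms are taken over $\Fq$. Put $e=0$ for $q$ odd and $e=1$ for $q$ even, and consider the curves
\begin{equation}\label{weier}
E_{a,c}:\quad y^2+exy=x^3+ax^2+cx .
\end{equation}
We define a set $I\subset\Fq^2$ of parameters. For $q$ even, fix $\gamma$ of absolute trace $1$ and put $I=\{0,\gamma\}\times\Fq^\times$. For $q$ odd, fix a non-square $\gamma$. Then $I$ consists of the pairs $(a,c)$ with $a\in\{1,\gamma\}$ and $c\notin\{0,a^2/4\}$, and the pairs $(0,c)$ with $c$ in a fixed set of coset representatives for the fourth powers in $\Fq^\times$. Thus $|I|=2q-2$ for $q$ even and $|I|=2q-1+\varepsilon$ for $q$ odd.

\begin{lemma}\label{curves}
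\textnormal{(i)} Let $E$ be an elliptic curve over $\Fq$ with a rational point $T$ of order $2$. Then $(E,T)$ is isomorphic to $(E_{a,c},(0,0))$ for a unique $(a,c)\in I$. The group $\Aut(E,T)$ is cyclic of order $w$, where $w=4$ if $a=0$ and $q\equiv1\pmod4$, and $w=2$ otherwise.

\textnormal{(ii)} The number of isomorphism classes of pairs $(E,S)$, with $S$ a rational point of order $6$, is $|J|$. This equals $q-2$ if $p\leqslant3$, and $q-3$ otherwise.
\end{lemma}

\begin{proof}
(i) For $q$ odd, completing the square and moving $T$ to the origin gives a model \eqref{weier} with $c(a^2-4c)\neq0$. The isomorphisms between such models which fix $(0,0)$ are the maps $(x,y)\mapsto(u^2x,u^3y)$, $u\in\Fq^\times$, and they replace $(a,c)$ by $(u^2a,u^4c)$. Both assertions follow. For $q$ even, $E$ has a point of order $2$ exactly when it is ordinary, and this point is then unique. An ordinary curve has automorphism group $\{\pm1\}$, and a unique equation $y^2+xy=x^3+ax^2+c^2$ with $(a,c)\in I$ (see \cite[Appendix~A]{silverman}). Replacing $y$ by $y+c$ gives \eqref{weier}.

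(ii) We use Tate's normal form (cf.\ \cite[Table~3]{kubert}). If $S$ has order at least $4$, then moving $S$ to the origin, making its tangent horizontal and rescaling gives a unique model $y^2+(1-t)xy-ry=x^3-rx^2$, in any characteristic. Conversely, $S=(0,0)$ has order at least $4$ on every nonsingular curve of this shape. We have $3S=(t,r-t)$ and $-3S=(t,t^2)$, so $S$ has order $6$ exactly when $r=t+t^2$. The discriminant is then $t^6(t+1)^3(9t+1)$, which has two distinct roots if $p\leqslant3$ and three otherwise.
\end{proof}

\section{Nets with no base point and no double line}\label{elliptic}

\subsection{The Cayleyan curve}

Let $N$ be a net. For $\ell\in L$, let $\psi_\ell:L\to Q/N$ be multiplication by $\ell$. Its determinant is a cubic form $\Gamma_N(\ell)$ on $L$, defined up to a scalar. The zero locus $\cC_N\subseteq\bP(L)$ is the {\em Cayleyan} of $N$; it consists of the lines which are components of conics of $N$.

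\begin{lemma}\label{simple}
Suppose that $N$ has no base point and that $0\neq\ell m\in N$. Then $\ker\psi_\ell=\la m\ra$. If also $m\notin\la\ell\ra$, then the differential of $\Gamma_N$ at $\ell$ is non-zero.
\end{lemma}

\begin{proof}
If $N$ contained two independent multiples of $\ell$, then a zero of a third generator on the line $\ell$ would be a base point. So $\ker\psi_\ell=\la m\ra$. Extend $m$ to a basis $m,m',m''$ of $L$. Calculating in $\bigwedge^3(Q/N)$, we find that the coefficient of $t$ in $\Gamma_N(\ell+tu)$ is $um\wedge\ell m'\wedge\ell m''$. If this vanishes for all $u\in L$, then $\ell L+mL\subseteq N+\ell L$. When $m\notin\la\ell\ra$, both sides have dimension $5$, so $N\subseteq\ell L+mL$. The point $\ell=m=0$ is then a base point, a contradiction.
\end{proof}

Now let $N$ be elliptic. By Lemma~\ref{simple}, $\cC_N$ is a nonsingular cubic curve, and each $\ell\in\cC_N$ has a unique partner $\tau_N(\ell)\in\cC_N$ with $\ell\cdot\tau_N(\ell)\in N$. The map $\tau_N$ is a morphism, being given locally by a column of the adjugate of $\psi_\ell$. It is an involution, and it has no fixed point because $N$ contains no double line. An automorphism of a curve of genus $1$ without fixed points is a translation, so $\tau_N$ is a translation of order $2$.

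\begin{lemma}\label{bijection}
The map $N\mapsto(\cC_N,\tau_N)$ is a bijection from the elliptic nets to the pairs $(\cC,\tau)$ in which $\cC\subset\bP(L)$ is a nonsingular cubic and $\tau$ is a translation of $\cC$ of order $2$. It commutes with $\PGL(3,k)$ and with $\sigma$.
\end{lemma}

\begin{proof}
Given $(\cC,\tau)$, let $N'$ be the span of the conics $\ell\cdot\tau(\ell)$, $\ell\in\cC$. Only finitely many lines of $\cC$ pass through a given point, so these conics have no common zero. Since any two conics meet, $\dim N'\geqslant3$. In particular, if $(\cC,\tau)=(\cC_N,\tau_N)$ then $N'=N$. This proves injectivity.

In general, the morphism $\cC\to\bP(Q)$, $\ell\mapsto\ell\cdot\tau(\ell)$, pulls $\mathcal O(1)$ back to $\mathcal O_\cC(1)\otimes\tau^*\mathcal O_\cC(1)$, which has degree $6$. The morphism is $\tau$-invariant, so it factors through the double cover $\cC\to\cC/\la\tau\ra$. The quotient has genus $1$, and the pullback of $\mathcal O(1)$ to it has degree $3$. By Riemann--Roch this bundle has a $3$-dimensional space of sections, so $\dim N'\leqslant3$.

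Thus $N'$ is a net without base points. The form $\Gamma_{N'}$ vanishes on $\cC$, and is non-zero by Lemma~\ref{simple}, so $\cC_{N'}=\cC$. If $0\neq\ell^2\in N'$, then $\ell\in\cC$ and $\ker\psi_\ell$ contains both $\ell$ and $\tau(\ell)$, contrary to Lemma~\ref{simple}. Hence $N'$ is elliptic, and $\tau_{N'}=\tau$. The last assertion is clear from the construction.
\end{proof}

By a {\em triple} we mean $(E,T,\overline P)$, where $E$ is an elliptic curve over $\Fq$ with origin $O$, the point $T\in E(\Fq)$ has order $2$, and $\overline P$ is the class of a point $P$ in $E(\Fq)/3E(\Fq)$. Embedding $E$ in the dual plane by the divisor $2(O)+(P)$, and letting $\tau$ be translation by $T$, we obtain a rational elliptic net from Lemma~\ref{bijection}.

\begin{theorem}\label{triples}
This construction gives a bijection between the isomorphism classes of triples and the $\PGL(3,q)$-orbits of rational elliptic nets. The net of $(E,T,\overline P)$ has $|E(\Fq)|$ rational singular conics, and its Cayleyan has a rational inflexion if and only if $\overline P=0$. Its stabiliser is $E(\Fq)[3]:\Aut(E,T)$ if $\overline P=0$, and $E(\Fq)[3]$ otherwise.
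\end{theorem}

\begin{proof}
Let $(\cC,\tau)$ be a rational pair. By the Hasse--Weil bound, $\cC$ has a rational point $O$, which we take as origin. Put $T=\tau(O)$. A line section is linearly equivalent to $2(O)+(P)$ for a unique rational point $P$. So every orbit arises from a triple.

An isomorphism over $\Fq$ between nonsingular plane cubics is induced by an element of $\PGL(3,q)$ exactly when it preserves the class of a line section, and that element is then unique. Every isomorphism of curves $E\to E'$ has the form $R\mapsto g(R)+S$, where $g$ is an isomorphism of elliptic curves and $S\in E'(\Fq)$. It respects the involutions and the line sections if and only if
\begin{equation}\label{iso}
g(T)=T'\qquad\text{and}\qquad g(P)+3S=P'.
\end{equation}
This shows that the map from classes of triples to orbits is well defined and injective.

The inflexions are the points $R$ with $3R=P$. The real line pairs in the net correspond to the $\tau$-orbits on $E(\Fq)$, so $n=2a_{2r}=|E(\Fq)|$ by Lemma~\ref{dists}. Finally, every non-trivial subgroup of $\Aut(E,T)$ contains $-1$, by Lemma~\ref{curves}(i). Hence $\Aut(E,T)$ acts semiregularly on the non-zero elements of $E(\Fq)/3E(\Fq)$, and the stabiliser can be read off from \eqref{iso}.
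\end{proof}

\subsection{Cayleyans with a rational inflexion}

\begin{lemma}\label{flex}
The rational elliptic nets whose Cayleyan has a rational inflexion form exactly $|I|$ orbits, namely the orbits $\Lambda_{a,c}$ of Table~\ref{mainTable}. Their invariants are as in Table~\ref{invTable}.
\end{lemma}

\begin{proof}
By Theorem~\ref{triples} and Lemma~\ref{curves}(i), it suffices to calculate the net of the triple $(E_{a,c},T,0)$ with $T=(0,0)$. Identify $(x,y)\in E_{a,c}$ with the line $xX+yY+Z$. Let $R=(x,hx)$ be a point with $x\neq0$, and let $(x',hx')$ be the third point of $E_{a,c}$ on the line through $R$ and $T$. Then $xx'=c$ and $x+x'=h^2+eh-a$, and $R+T=(x',-(h+e)x')$. The product of the lines $R$ and $R+T$ is therefore
\[
Z^2+c(X^2-eXY-aY^2)+(x+x')(XZ-cY^2)+\big(hx-(h+e)x'\big)YZ .
\]
These products span the net, so it is the one in Table~\ref{mainTable}.
\end{proof}

\subsection{Cayleyans with no rational inflexion}

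We first count the remaining elliptic orbits, and then exhibit the same number of inequivalent nets.

\begin{lemma}\label{count}
There are exactly $|J|$ isomorphism classes of triples with $\overline P\neq0$.
\end{lemma}

\begin{proof}
Fix $(E,T)$. The groups $E(\Fq)/3E(\Fq)$ and $E(\Fq)[3]$ have the same order, and $\Aut(E,T)$ is semiregular on the non-zero elements of each. So the required number equals the number of isomorphism classes of $(E,T,S)$ with $S$ a rational point of order $3$. Giving $T$ and $S$ is the same as giving the point $T+S$ of order $6$, and Lemma~\ref{curves}(ii) applies.
\end{proof}

\begin{lemma}\label{noflex}
The rational elliptic nets whose Cayleyan has no rational inflexion form exactly $|J|$ orbits, namely the orbits $\Theta_s$ of Table~\ref{mainTable}. Their invariants are as in Table~\ref{invTable}.
\end{lemma}

\begin{proof}
The representative of $\Theta_s$ has the form $N_s=\la x_i^2+\alpha_ix_{i+1}x_{i+2}: i\bmod3\ra$, where $(x_0,x_1,x_2)$ is a basis of $L$ and $\alpha_0\alpha_1\alpha_2=s$. The net and the basis determine the $\alpha_i$, and permuting or rescaling the basis does not change their product.

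A base point would satisfy $x_i^2=-\alpha_ix_{i+1}x_{i+2}$ for all $i$, and a double line $(\sum u_ix_i)^2\in N_s$ would satisfy $\alpha_iu_i^2=2u_{i+1}u_{i+2}$ for all $i$. In both systems, if one coordinate vanishes then all do. Multiplying the three equations gives $s=-1$ and $s=8$, respectively. So $N_s$ is elliptic for $s\in J$. In the coordinates $\ell=\sum u_ix_i$, its Cayleyan $\cC$ has equation
\begin{equation}\label{hesse}
\det\begin{bmatrix}-\alpha_0u_0&u_2&u_1\\u_2&-\alpha_1u_1&u_0\\u_1&u_0&-\alpha_2u_2\end{bmatrix}
=\alpha_0u_0^3+\alpha_1u_1^3+\alpha_2u_2^3+(2-s)u_0u_1u_2=0 .
\end{equation}
Rescaling the $u_i$ over $k$ gives a Hesse cubic $u_0^3+u_1^3+u_2^3+\kappa u_0u_1u_2$, whose inflexions are well known \cite{AD}. They are the points of $\cC$ on the triangle $\Delta:u_0u_1u_2=0$, and each lies on exactly one side. If $p=3$, the Hesse cubic equals $(u_0+u_1+u_2)^3+\kappa u_0u_1u_2$; there are three inflexions, and their tangents are the sides of $\Delta$. If $p\neq3$, the nine inflexions and the twelve lines joining them form an affine plane of order $3$, with translation group $E[3]$. Its four parallel classes are $\Delta$ and the three triangles
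\begin{equation}\label{triangles}
\alpha_0u_0^3+\alpha_1u_1^3+\alpha_2u_2^3-3\rho\,u_0u_1u_2=0,\qquad\rho^3=s .
\end{equation}

If $s\notin J'$, then $\sigma$ permutes the sides of $\Delta$ cyclically. If $s\in J'$, then the coordinates are rational and no ratio $\alpha_i/\alpha_j$ with $i\neq j$ is a cube in $\Fq$. In both cases $\cC$ has no rational inflexion.

We claim that $\Delta$ is determined by $\cC$ and the action of $\sigma$. This is clear for $p=3$, so let $p\neq3$. Then $\sigma$ acts on the plane of inflexions as an affine map without fixed points.
\begin{itemize}
\item Suppose that $s\in J'$. Choose affine coordinates in which the sides of $\Delta$ are the lines $y=\text{constant}$. Then $\sigma(x,y)=(x+f(x,y),y)$, where $f$ is an affine function without zeros, hence a non-zero constant. So $\sigma$ is a translation, and $\Delta$ is the only parallel class all of whose lines are fixed.
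\item Suppose that $s\notin J'$. The forms $\sum\alpha_iu_i^3$ and $u_0u_1u_2$ are rational. If $\sigma$ were a translation it would fix each triangle \eqref{triangles}, so $s$ would have three cube roots in $\Fq$, contrary to $s\notin J'$. An affine map which permutes cyclically the lines of each of two parallel classes is a translation. So $\sigma$ is not a translation, and $\Delta$ is the only class whose lines it permutes cyclically.
\end{itemize}
This proves the claim. An element of $\PGL(3,q)$ taking $N_s$ to $N_{s'}$ therefore takes one basis $(x_i)$ to the other, up to order and scalars, and so $s=s'$. By Lemma~\ref{count} and Theorem~\ref{triples}, we have found all of the orbits.

The stabiliser is $E(\Fq)[3]$, which is non-trivial because $\overline P\neq0$. It has order $9$ exactly when $p\neq3$ and $\sigma$ acts trivially on $E[3]$. This says that $\sigma$ is a translation of the plane of inflexions, that is, $s\in J'$.
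\end{proof}

\section{Nets with a base point and no double line}\label{base}

Consider the nets
\[
B_1=\la XY,\,XZ+Y^2,\,YZ+X^2\ra,\qquad B_2=\la XZ,\,YZ,\,XY+Z^2\ra,\qquad B_3=\la XZ,\,YZ,\,XY\ra .
\]
The net $B_i$ has exactly $i$ base points. Let $G_i$ be its stabiliser in $\PGL(3,k)$, and let $\iota$ be the projectivity which interchanges $X$ and $Y$.

\begin{lemma}\label{baseGeom}
The nets with a base point and no double line are the $\PGL(3,k)$-images of $B_1$, $B_2$ and $B_3$. The group $G_3$ consists of all monomial transformations, and
\[
G_1=\{\operatorname{diag}(t,t^{-1},1):t^3=1\}:\la\iota\ra,\qquad G_2=\{\operatorname{diag}(t,t^{-1},1):t\in k^\times\}:\la\iota\ra .
\]
\end{lemma}

\begin{proof}
Let $N$ have base point $(0,0,1)$ and no double line. Its members have the form $f(X,Y)+Zl(X,Y)$, and the linear map taking a member to $l$ has non-zero kernel. Every $2$-dimensional space of binary quadratic forms over $k$ contains a non-zero square. So the kernel is $1$-dimensional, and we may take it to be $\la XY\ra$. Then $N=\la XY,\ XZ+\alpha'X^2+\alpha Y^2,\ YZ+\beta X^2+\beta'Y^2\ra$ for some scalars. Taking $Z+\alpha'X+\beta'Y$ as the new $Z$, we obtain
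\begin{equation}\label{baseForm}
N=\la XY,\ XZ+\alpha Y^2,\ YZ+\beta X^2\ra .
\end{equation}
Conversely, a square in such a net cannot involve $Z$, so it is a multiple of $XY$ and hence zero. After rescaling and permuting the variables, \eqref{baseForm} becomes $B_1$, $B_2$ or $B_3$ according as none, one or both of $\alpha,\beta$ vanish.

The group $G_3$ permutes the three base points. The group $G_2$ permutes the base points $(1,0,0)$ and $(0,1,0)$. It also fixes $(0,0,1)$, the common point of the other components of those conics of $B_2$ which contain the line $Z=0$. So both groups are monomial. The only conic of $B_1$ singular at the base point is $XY$. Up to composition with $\iota$, an element of $G_1$ therefore rescales $X$ and $Y$ and sends $Z$ to $Z+uX+vY$. In each member of $B_1$ the coefficients of $X^2$ and $YZ$ agree. Applying this to the image of $XZ+Y^2$ gives $u=0$, and similarly $v=0$. So $G_1$ is monomial too. Substituting a monomial transformation into the generators now gives the stated groups.
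\end{proof}

\begin{lemma}\label{baseOrbits}
The rational nets with a base point and no double line form $8$ orbits if $p\neq3$, and $7$ orbits if $p=3$. These are the orbits $\Pi_1,\dots,\Pi_8$ of Table~\ref{mainTable}, and their invariants are as in Table~\ref{invTable}.
\end{lemma}

\begin{proof}
The component groups of $G_1$, $G_2$, $G_3$ are $\Sym_3$ (or $C_2$ if $p=3$), $C_2$ and $\Sym_3$. Lemma~\ref{lang} gives the number of orbits. The representatives of $\Pi_1,\Pi_2,\Pi_3$ are equivalent over $k$ to $B_1$, those of $\Pi_4,\Pi_5$ to $B_2$, and those of $\Pi_6,\Pi_7,\Pi_8$ to $B_3$. Within each of these three families the entries of Table~\ref{invTable} separate the nets, so it remains to verify those entries. The values of $b$ are immediate.

For $\Pi_8$, a rational member $\sum\lambda^{q^i}W_iW_{i+1}$ has discriminant $\lambda^{1+q+q^2}\neq0$, so $n=0$. The stabiliser is that of a triple of conjugate non-collinear points, namely $C_{q^2+q+1}:C_3$.

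In the other cases, write $(x,y)$ for $(X,Y)$ or $(U,V)$, as appropriate. The members of the nets and their discriminants \eqref{disc} are
\[
\begin{array}{ll}
\lambda(xZ+\alpha y^2)+\mu(yZ+\beta x^2)+\nu xy, &\quad\lambda\mu\nu-\alpha\lambda^3-\beta\mu^3,\\
\lambda xZ+\mu yZ+\nu(xy+Z^2), &\quad\nu(\lambda\mu-\nu^2),\\
\lambda xZ+\mu yZ+\nu xy, &\quad\lambda\mu\nu .
\end{array}
\]
For $(X,Y)$, the rational members have $\lambda,\mu,\nu\in\Fq$, and we find $n=q$, $2q$, $3q$, respectively. For $(U,V)$, they have $\lambda\in\bF_{q^2}$, $\mu=\lambda^q$ and $\nu\in\Fq$, and we find $n=q+2$, $2q+2$, $q+2$.

The interchange of $x$ and $y$ is rational in both bases. The map $\operatorname{diag}(t_1,t_2,1)$ is rational when $t_1,t_2\in\Fq$ in the first basis, and when $t_1\in\bF_{q^2}$ and $t_2=t_1^q$ in the second. With Lemma~\ref{baseGeom}, this gives every stabiliser except that for $\Pi_3$. For $\Pi_3$, the three maps $\operatorname{diag}(t,t^{-1},1)$ with $t^3=1$ are rational. A map $(x,y,Z)\mapsto(t_1y,t_2x,Z)$ fixes the net only if $\alpha t_2^2=\beta t_1$ and $\beta t_1^2=\alpha t_2$, which force $t_1^3=\alpha/\beta$. No such map is rational, because $\alpha/\beta$ is the non-cube $\omega$ of $\Fq$ or the non-cube $\omega^{1-q}$ of $\bF_{q^2}$. So the stabiliser is $C_3$.
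\end{proof}

\section{Nets containing a double line}\label{dbl}

We show that, for every $q$, the rational nets containing a double line over $k$ form $18$ orbits. Those containing a rational double line are known \cite{rankone,double}. We derive them along with the others, since this takes little extra work.

\subsection{At least two double lines}

\begin{lemma}\label{two}
The rational nets containing at least two double lines form $5$ orbits for $q$ even and $9$ orbits for $q$ odd. The orbits with no rational double line are $\Pi_9$, $\Pi_{10}$ and $\Pi_{11}$, with invariants as in Table~\ref{invTable}. The others appear in Table~\ref{doubleTable}.
\end{lemma}

\begin{proof}
Over $k$ we may write $N=\la X^2,Y^2,g\ra$ with $g=\alpha Z^2+Zl(X,Y)+\beta XY$.

Let $q$ be even. The squares in $N$ form a rational subspace, so these coordinates may be chosen over $\Fq$. If $l=0$, then $g$ can be scaled to $Z^2$, $XY$ or $XY+Z^2$. If $l\neq0$, we may take $l=X$ and remove $\beta$ by taking $Z+\beta Y$ as the new $Z$. Then $g$ can be scaled to $XZ$ or $XZ+Z^2$. Only the first of these five nets consists of squares. In the other four, the double lines determine the point $(0,0,1)$. The nets are distinguished by whether this point is a base point and whether it lies in the radical of the polar form of $g$.

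Let $q$ be odd, and work over $k$. If $\alpha\neq0$, completing the square removes $l$. If $\alpha=0$ and $l\neq0$, adding a suitable element of $\la X,Y\ra$ to $Z$ removes $\beta$. So we may take $g$ to be one of
\[
XY,\qquad XZ,\qquad Z(X+Y),\qquad XY+Z^2,\qquad Z^2 .
\]
The first net consists of all conics singular at $(0,0,1)$, and its stabiliser is connected. The last contains exactly three double lines, and its stabiliser is $G_3$. The middle three contain exactly two double lines, so their stabilisers permute $\la X\ra$ and $\la Y\ra$. Substituting a general linear form for $Z$ shows that these stabilisers are, respectively,
\[
\{(X,Y,Z)\mapsto(X,t'Y,tZ+uX)\},\qquad\{(X,Y,Z)\mapsto(X,Y,tZ+u(X-Y))\}:\la\iota\ra,\qquad G_2 .
\]
They have different dimensions, so the five nets are inequivalent. Lemma~\ref{lang} gives $1+1+2+2+3=9$ orbits. The four extra representatives are obtained by substituting $(U,V,Z)$ for $(X,Y,Z)$ in the last three nets, and $(W_0,W_1,W_2)$ in the last one. Representatives which are equivalent over $k$ have different numbers of rational double lines, and this number is $0$ exactly for $\Pi_9$, $\Pi_{10}$ and $\Pi_{11}$.

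The stabilisers for these three orbits are the rational elements of the groups above, found as in Lemma~\ref{baseOrbits}. For $\Pi_9$, the maps with $t\in\Fq^\times$ and $u^q=-u$ form $\mathrm{AGL}(1,q)$, and they commute with $(U,V,Z)\mapsto(V,U,-Z)$. The values of $b$ are immediate. The rational members have discriminants $-\nu^2(\lambda+\lambda^q)$ for $\Pi_9$ and $\nu(4\lambda^{q+1}-\nu^2)$ for $\Pi_{10}$, where $\lambda\in\bF_{q^2}$ and $\nu\in\Fq$, and $4\lambda^{1+q+q^2}$ for $\Pi_{11}$, where $\lambda\in\bF_{q^3}$. So $n=2q+1$, $2q+2$ and $0$, respectively.
\end{proof}

\subsection{Exactly one double line}

\begin{lemma}\label{one}
The rational nets containing exactly one double line form $13$ orbits for $q$ even and $9$ orbits for $q$ odd. They are represented by the remaining entries of Table~\ref{doubleTable}.
\end{lemma}

\begin{proof}
The double line is rational, and we take it to be $Z^2$. Modulo $Z^2$, write the members of $N$ as $f(X,Y)+Zl(X,Y)$, and let $R$ be the space of the forms $f$ which occur. The stabiliser of the line $Z=0$ is generated by the linear substitutions in $X,Y$, the scalings of $Z$, and the {\em shifts} $(X,Y)\mapsto(X+uZ,Y+vZ)$. A shift adds $u\,\partial_Xf+v\,\partial_Yf$ to $l$. If $f$ is not a square over $k$, these two derivatives are independent, so a shift can remove $l$. A second double line would have to restrict to a non-zero square in $R$, and from this one checks that none of the representatives below contains one.

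\smallskip\noindent{\em Case $\dim R=0$.} Here $N=\la Z^2,YZ,XZ\ra$.

\smallskip\noindent{\em Case $\dim R=1$.} We may write $N=\la Z^2,YZ,f+\alpha XZ\ra$, and $N$ determines the point $Y=Z=0$. If $f$ is not a square over $k$, we may take $\alpha=0$. The two zeros of $f$ on $Z=0$ are rational and include that point, or are rational and exclude it, or are conjugate. A point stabiliser in $\PGL(2,q)$ is transitive on the pairs of each kind, so we get three orbits, with $f=XY$, $X(X+Y)$ and $UV$. If $f$ is a square over $k$, then $\alpha\neq0$. The last generator may then be taken to be $Y^2+XZ$ or $X^2+XZ$, according as $f$ vanishes at the point or not. The latter gives a second double line precisely when $q$ is odd. So this case yields $5$ orbits for $q$ even and $4$ for $q$ odd.

\smallskip\noindent{\em Case $\dim R=2$.} In the plane of binary quadratic forms over $k$, the squares form a nonsingular conic for $q$ odd and a line for $q$ even. This leaves three possibilities.

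(i) {\em $R$ contains exactly one square up to scalars}, say $Y^2$. We may take $R=\la Y^2,f\ra$, where $f=XY$ or, for $q$ even only, $f=X(X+Y)$. These are inequivalent, as only the first space has a common zero. After a shift, $N=\la Z^2,f,Y^2+Zl\ra$ with $l\neq0$.

If $q$ is even, shifts do not change $l$, so the condition $l\in\la Y\ra$ is invariant. The substitutions $X\mapsto X+tY$ preserve $R$. Using one of them, followed by a shift and a scaling of $Z$, we reach $l=X$ or $l=Y$. This gives $4$ orbits.

If $q$ is odd, then $l\notin\la Y\ra$, since otherwise completing the square gives a second double line. So we may take $l=X+\beta Y$. The substitution
\[
X\mapsto X+tY+t(2t+\beta)Z,\qquad Y\mapsto Y+tZ
\]
preserves this shape and replaces $\beta$ by $\beta+3t$. There is thus one orbit if $p\neq3$. If $p=3$, we can scale to $\beta\in\{0,1\}$. The discriminant of $\lambda XY+\mu(Y^2+Zl)+\nu Z^2$ defines the cuspidal cubic $\lambda^2\nu=\beta\lambda\mu^2-\mu^3$. All of its nonsingular points are inflexions if $\beta=0$, and none is if $\beta=1$. So there are two orbits if $p=3$.

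(ii) {\em $q$ is odd and $R$ contains two independent squares.} Over $k$ we may take $R=\la X^2,Y^2\ra$, and a unique shift gives $N=\la Z^2,Y^2+\alpha XZ,X^2+\beta YZ\ra$. Here $\alpha\beta\neq0$, and we may scale to $\alpha=\beta=1$. By the uniqueness of the shift, the stabiliser is monomial, and hence equals $G_1$. Lemma~\ref{lang} gives $3$ orbits if $p\neq3$ and $2$ orbits if $p=3$. Representatives are obtained from those of $\Pi_1,\Pi_2,\Pi_3$ by replacing the first generator with $Z^2$, which does not change the stabiliser. Indeed, the first two differ in whether the squares in $R$ are rational, and only the third has a stabiliser of odd order.

(iii) {\em $q$ is even and $R=\la X^2,Y^2\ra$.} Modulo $Z^2$, the members of $N$ are the forms $m^2+Z\phi(m)$ with $m\in\la X,Y\ra$, where $\phi$ is an additive map of $\la X,Y\ra$ to itself with $\phi(tm)=t^2\phi(m)$. As there is no second double line, $\phi$ is injective, and so bijective. By Lang's theorem for $\GL(2,k)$ and the squaring map, $\phi$ fixes a basis. Hence $N$ is equivalent over $k$ to $\la Z^2,X^2+XZ,Y^2+YZ\ra$. The stabiliser of this net is the group of shifts, extended by the group $\GL(2,2)\cong\Sym_3$ of linear maps commuting with $\phi$. Lemma~\ref{lang} gives $3$ orbits. The last three entries in the middle column of Table~\ref{doubleTable} represent them, because $\phi$ fixes $3$, $1$ and $0$ rational $1$-dimensional subspaces, respectively. (For the last entry, $\la X\ra$ is not fixed, and $\la tX+Y\ra$ is fixed exactly when $t^3+c_1t+c_0=0$.)

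In total there are $1+5+4+3=13$ orbits for $q$ even. For $q$ odd, (i) and (ii) together contribute $4$ orbits in every characteristic, and the total is $1+4+4=9$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Every rational net is covered by exactly one of Lemmas~\ref{flex}, \ref{noflex}, \ref{baseOrbits}, \ref{two} and~\ref{one}. The last two lemmas together contribute $18$ orbits. The number of orbits is therefore
\[
\begin{array}{ll}
(2q-2)+(q-2)+8+18 &\quad\text{if }p=2,\\
(2q-1+\varepsilon)+(q-2)+7+18 &\quad\text{if }p=3,\\
(2q-1+\varepsilon)+(q-3)+8+18 &\quad\text{if }p\geqslant5 .
\end{array}
\]
Each sum equals $3q+22+\varepsilon$. The other dimensions are covered by \cite{dickson,solids,lines,webs}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first assertion follows from Lemma~\ref{dists} and Theorem~\ref{triples}. There are $|I|+|J|\geqslant3q-5$ elliptic orbits. The number $|E(\Fq)|$ is even, and by Hasse's bound it lies in an interval of length $4\sqrt q$.
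\end{proof}

\begin{remark}
The stabilisers give a check on the classification. By Table~\ref{invTable}, there are $(q-1)|K|$ rational elliptic nets, where $|K|=q^3(q^3-1)(q^2-1)$. The rational nets equivalent over $k$ to $B_1$, $B_2$ and $B_3$ number $|K|$, $q^4(q^3-1)$ and $q^6$. These four numbers add up to $q^9$. For $q$ even this total can be seen directly, since the nets without a double line are the complements of the $3$-dimensional space of squares in $Q$.
\end{remark}

\begin{remark}
By contraction, the orbits of $\GL(3,q)\times\GL(3,q)$ on the non-zero tensors in $S^2\Fq^3\otimes\Fq^3$ correspond to the $K$-orbits of points, lines and planes. Their number is therefore $3q+41+\varepsilon$.
\end{remark}

\section{Comparison with earlier partial classifications}\label{comparison}

Table~\ref{doubleTable} has $18$ entries for $q$ even and $15$ for $q$ odd, in agreement with \cite{double} and \cite{rankone}. Nine of these entries have a rational base point if $p\leqslant3$, and eight do otherwise. The other orbits with a rational base point are those of $\Pi_1$, $\Pi_2$, $\Pi_3$, $\Pi_4$, $\Pi_6$, $\Pi_7$, $\Pi_9$ which exist for the given $q$. This makes $15$ orbits in every characteristic, as found in \cite{rankone,planes}. The nets without rational singular conics form the orbits $\Pi_8$ and, for $q$ odd, $\Pi_{11}$, which agrees with \cite[Corollary~4.4]{codes}. The orbits covered by none of these results are $\Pi_5$, $\Pi_{10}$ and all of the orbits $\Lambda_{a,c}$ and $\Theta_s$.

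\end{document}
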